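\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Exam}[Thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tp}[1]{{}^t\!#1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Li}{Li}
\title[The theta invariant to all orders]{The theta invariant of degenerating abelian varieties to all orders, and odd zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
In this paper we expand the logarithmic mean of the normed Riemann $\theta$-function to all orders in $1/\log|t|$, for every degeneration $\mathscr{A}_t$ of principally polarized abelian varieties. The expansion converges and its error is a power of $|t|$. It comes from a formula which is uniform in any number of parameters. For generic degenerations we obtain all coefficients in closed form from the volume polynomial of the Voronoi cell and the values $\zeta(3),\zeta(5),\dots$.
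\end{abstract}
\maketitle

\section{Introduction}
Heights in Arakelov theory are built from local invariants, and an archimedean invariant often approaches its tropical counterpart when the variety degenerates. This article determines the difference between the two for the invariant
$$I(A)=I(\tau)=-\int_A\log\big(2^{g/2}\|\theta\|^2(\tau,z)\big)\,dz$$
of a principally polarized abelian variety $A=\mathbb{C}^g/(\Z^g+\tau\Z^g)$. It is the archimedean term in the comparison of the Faltings height with the height of the theta divisor \cite{Aut06,dJS22}. Here $dz$ is the Haar probability measure and, with the notation $Q[x]=\tp{x}Qx$,
$$\theta(\tau,z)=\sum_{n\in\Z^g}e^{\pi i\tau[n]+2\pi in\cdot z},\qquad \|\theta\|^2=\det(\im\tau)^{1/2}e^{-2\pi(\im\tau)^{-1}[\im z]}|\theta|^2.$$
Recall that $\int_A\|\theta\|^2dz=2^{-g/2}$. The tropical counterpart is the moment $I(\Sigma_Q)=\int_{\Vor(Q)}Q[b]\,db$ of a positive definite $r\times r$ matrix $Q$, where $\Vor(Q)$ is the Voronoi cell of $(\Z^r,Q)$.

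We consider period matrices
\begin{equation}\label{tau}
\tau=\begin{pmatrix}S_1&S_3\\ \tp{S_3}&S_2+\frac{i}{2\pi}B\end{pmatrix},
\end{equation}
where $S_1$ lies in the Siegel space $\mathbb{H}_{g-r}$, $S_2$ is symmetric and $B$ is a large real symmetric matrix of size $r\ge1$. With $S=(S_1,S_2,S_3)$ and $Y_j=\im S_j$ we put
\begin{equation}\label{data}
K=2\pi(Y_2-\tp{Y_3}Y_1^{-1}Y_3),\quad Q=B+K,\quad u(z)=\log\big(2^{(g-r)/2}\|\theta\|^2(S_1,z)\big).
\end{equation}
So $u$ is a function on the abelian variety $A_0$ with period matrix $S_1$. If $r=g$, then $A_0$ is a point and $u=I(A_0)=0$.

Let $f\colon\mathscr{A}\to\Delta^*$ be a degenerating smooth family of principally polarized abelian varieties over the punctured disc, and let $L=-\log|t|$. By \cite[\S17]{Nam76}, see also \cite[Section 3]{Wil21}, it has a period matrix with blocks $S_1(t^{1/m})$, $S_3(t^{1/m})$ and $S_2(t^{1/m})+\frac{\log t}{2\pi i}B_f$. Here the $S_j$ are holomorphic at $0$, $S_1(0)\in\mathbb{H}_{g-r}$, and $B_f$ is rational and positive definite. Write $\Sigma_f=\Sigma_{B_f}$. Wilms \cite[Theorem 1.1]{Wil21} and, independently, de Jong and Shokrieh \cite{dJS21} proved that
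$$I(\mathscr{A}_t)-I(\Sigma_f)L+\tfrac r2\log L$$
has a limit for $t\to0$. Our main theorem gives this limit and every further order in $1/L$.

\begin{Thm}\label{main}
Let $f$ be any family as above. Form $K$, $A_0$ and $u$ from the values $S_j(0)$ and put $Q=LB_f+K$. There are $\epsilon>0$ and a polynomial $P$ of degree at most $r-1$ such that
$$I(\mathscr{A}_t)=I(\Sigma_Q)-\tfrac12\log\det(Q/\pi)+I(A_0)-\frac{P(L)}{\det 2Q}+O(|t|^\epsilon).$$
Moreover, $I(\Sigma_Q)$ is a rational function of $L$ for large $L$. In particular,
$$I(\mathscr{A}_t)=I(\Sigma_f)L-\tfrac r2\log L+\sum_{j\ge0}c_jL^{-j}+O(|t|^\epsilon),$$
where the series converges for large $L$ and
$$c_0=I(A_0)-\tfrac12\log\det(B_f/\pi)+\int_{\Vor(B_f)}K[b]\,db.$$
\end{Thm}

The Tate curve has $I(\mathscr{A}_t)=\frac L{12}-\frac12\log\frac L\pi-2\sum_{n\ge1}\log|1-t^n|$, so the error is in general no smaller than a power of $|t|$.

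The polynomial $P$ is given by the next theorem, in which $B$ need not move along a ray. Fix a real positive definite $r\times r$ matrix $B_0$. Let $\cD$ be the finite set of its Delaunay cells containing $0$. Let $\cC$ be the closed cone of the second Voronoi decomposition which has $B_0$ in its relative interior, and put $\cC_\delta=\delta B_0+\cC$.

\begin{Thm}\label{uniform}
Let $\cS$ be a compact set of triples $S$. There are $\delta_0,\epsilon>0$ such that, uniformly for $S\in\cS$, $\delta\ge\delta_0$ and $B\in\cC_\delta$,
$$I(\tau)=I(\Sigma_Q)-\tfrac12\log\det(Q/\pi)+I(A_0)-\sum_{\{0\}\ne\sigma\in\cD}\frac{P_\sigma(B)}{\det2Q}+O(e^{-\epsilon\delta}).$$
Here
$$P_\sigma(B)=\int_{D_\sigma}\kappa_\sigma(\eta)\,v_\sigma(B,\eta)\,d\eta$$
is a polynomial in $B$ of degree at most $r-\dim\sigma$ with coefficients depending on $S$, and $P_\sigma(B)/\det2Q=O(\delta^{-\dim\sigma})$.
\end{Thm}

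The polyhedron $D_\sigma$ and the volume polynomial $v_\sigma$ are defined in Section \ref{sec_vor}. The function $\kappa_\sigma$ is defined in (\ref{kappa}) by logarithmic means of finitely many terms of the Fourier expansion of $\theta$, and it does not depend on $B$.

Note that the error does not grow with $B$. Consider for instance a family in parameters $t_1,\dots,t_k$ whose monodromy matrices $B_j$ lie in one Voronoi cone, as can be arranged by a toric modification. Taking $B_0=\sum B_j$ and $B=-\sum B_j\log|t_j|$ gives the error $O(\max_j|t_j|^\epsilon)$, whatever the relative sizes of the $t_j$.

We compute the first coefficients of $P$. For a Delaunay cell $\sigma$ of $B_f$ let $\vol\sigma^*$ be the lattice volume of the dual face of $2B_f\Vor(B_f)$.

\begin{Cor}\label{first}
In Theorem \ref{main} write $S_j=S_j(0)$.
\begin{enumerate}
\item[(a)] The coefficient of $L^{r-1}$ in $P$ is
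$$\frac12\sum_{\sigma=\{0,n\}}\vol\sigma^*\int_{A_0}\big(u(z+S_3n)-u(z)\big)^2dz,$$
summed over the Delaunay edges up to translation. It is positive unless $S_3\Z^r$ maps to zero in $A_0$.
\item[(b)] If $r=g\ge2$, the coefficient of $L^{r-2}$ is $\sum_\sigma\mathcal{L}(\sigma)\vol\sigma^*$, summed over the two-dimensional Delaunay cells up to translation. For a triangle $\mathcal{L}(\sigma)=2\zeta(3)$. For a parallelogram $\{0,n,n',n+n'\}$, labelled such that $q=\exp(2\pi i\,\tp{n}S_2n')$ satisfies $|q|\le1$,
$$\mathcal{L}(\sigma)=4\zeta(3)-4\re\big(\Li_3(q)-\log|q|\Li_2(q)\big).$$
\end{enumerate}
\end{Cor}

For generic $B_0$ all Delaunay cells are simplices, and then we can evaluate all terms at once. Let $\cN\subseteq\Z^r$ be the set of vertices of the cells in $\cD$. For small $h=(h_n)_{n\in\cN}$ the volume
$$w(h)=\vol\{b\in\R^r\mid Q[b]-h_0\le Q[b-n]-h_n\text{ for all }n\in\cN\}$$
is given by a polynomial, which we also call $w$. With $\partial_n=\partial/\partial h_n$ and Euler's constant $\gamma$, we set $M(h)=h_0\int_0^1w(sh)\,ds$ and
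$$\widehat\Gamma=\prod_{n\in\cN}e^{-2\gamma\partial_n}\frac{\Gamma(1-\partial_n)}{\Gamma(1+\partial_n)}=\exp\Big(\sum_{n\in\cN}\ \sum_{k\ge3\text{ odd}}\frac{2\zeta(k)}{k}\,\partial_n^k\Big).$$

\begin{Thm}\label{gamma}
If all Delaunay cells of $B_0$ are simplices, then in the situation of Theorem \ref{uniform}
$$I(\tau)=I(\Sigma_Q)-\tfrac12\log\det(Q/\pi)-\int_{A_0}(\widehat\Gamma M)\big((u(z+S_3n))_{n\in\cN}\big)\,dz+O(e^{-\epsilon\delta}).$$
\end{Thm}

For $r=g$ the integral is just $(\widehat\Gamma M)(0)$, a polynomial in odd zeta values whose coefficients are rational functions of $Q$. The trilogarithm in Corollary \ref{first} shows that other cells lead to a different type of answer.

Finally, along rays the error term of Theorem \ref{main} can be removed completely.

\begin{Thm}\label{exact}
Let $f$ be any family as above and let $Q_t$ be the matrix (\ref{data}) of its period matrix at $t$. For every $\vartheta\in\R$ there are an integer $d\ge1$ and finitely many convergent power series $\phi_j$ such that, for all small $t$ with $\arg t=\vartheta$,
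$$I(\mathscr{A}_t)=I(\Sigma_{Q_t})-\tfrac12\log\det(Q_t/\pi)-\frac1{\det2Q_t}\sum_{j\ge0}\phi_j(|t|^{1/d})L^j.$$
\end{Thm}

We do not compute the coefficients of the positive powers of $|t|$ here, nor the best value of $\epsilon$ above.

Expansions beyond the limit have been studied for curves, in terms of the Zhang--Kawazumi invariant $\varphi$. De Jong \cite{dJo14} found the constant term for one node, and D'Hoker, Green and Pioline \cite{DGP17} found all orders in $1/L$ for one non-separating node. In genus two, where $\varphi+5I$ is expressed by the Igusa cusp form, Pioline \cite{Pio16} obtained the entire Fourier expansion from a Laplace equation. His result contains the case $g=2$ of our formulas, including the term with $\zeta(3)$. The degeneration of the function $\|\theta\|$ itself over toroidal compactifications is treated in \cite{BBHJ26}. The idea that zeta values and the Gamma class arise as errors of tropicalization is due to Abouzaid, Ganatra, Iritani and Sheridan \cite{AGIS20}, in the setting of periods. See also \cite{GS23} for $\zeta(3)$ in integrals over the amoeba of a line.

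For the proofs we write $I(\tau)$ as the integral of a Ronkin function over the Voronoi polytope. We split this function into pieces, each concentrated near one face, and use that slices parallel to a face have polynomial volume. The operator $\widehat\Gamma$ comes from comparing the modulus of a Gaussian sum with a maximum of Gumbel variables. The results just cited are not used.

\subsubsection*{Outline}
Section \ref{sec_vor} contains the convex geometry and Section \ref{sec_theta} the estimates for the theta function. We combine them in Section \ref{sec_proof} to prove Theorems \ref{main} and \ref{uniform} and Corollary \ref{first}. Theorem \ref{gamma} is proved and illustrated in Section \ref{sec_gamma}, and Theorem \ref{exact} is proved in Section \ref{sec_exact}.

Throughout, $c,C>0$ and all implied constants depend only on $B_0$ and $\cS$, or on the family $f$, and may change from line to line. We enlarge $\delta_0$ finitely many times.

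\section{Voronoi polytopes}\label{sec_vor}
In this section we describe how the Voronoi polytope and its slices depend on $B$. For a real sequence $k=(k_n)_{n\in\Z^r}$ with $k_0=0$ we put $\|k\|=\sup_{n\neq0}|k_n|/|n|^2$ and
$$V(B,k)=\{y\in\R^r\mid B[n]+k_n-n\cdot y\ge0\text{ for all }n\in\Z^r\},\qquad V(B)=V(B,0).$$
For positive definite $Q$ we have $V(Q)=2Q\Vor(Q)$, which has volume $\det2Q$.

We identify Delaunay cells with their sets of vertices. Thus $\cD$ consists of the sets
$$\sigma(y)=\{n\in\Z^r\mid B_0[n]=n\cdot y\},\qquad y\in V(B_0),$$
which we simply call \emph{cells}. Their union is $\cN$, and $\dim\sigma$ is the dimension of the span $\R\sigma$. Intersections of cells are cells, as $\sigma(y)\cap\sigma(y')=\sigma(\frac{y+y'}2)$. The maximal cells $\rho$ belong to the vertices of $V(B_0)$. They generate the normal cones at these vertices, and these cones cover $\R^r$. Every $y\in V(B_0)$ admits a maximal cell $\rho$ with
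\begin{equation}\label{gap0}
B_0[n]-n\cdot y\ge c|n|^2\quad\text{for all }n\notin\rho.
\end{equation}
Indeed, the quotients $(B_0[n]-n\cdot y)/|n|^2$ have a positive infimum over $n\notin\sigma(y)$, they are $1$-Lipschitz in $y$, and $V(B_0)$ is compact.

The cone $\cC$ consists of the symmetric matrices $B$ such that for every maximal cell $\rho$ there is a point $y_\rho(B)\in V(B)$ with $B[n]=n\cdot y_\rho(B)$ for all $n\in\rho$. Such $B$ are positive semidefinite, and $y_\rho(B)$ is unique and linear in $B$.

\begin{Lem}\label{gap}
There is $\epsilon_0>0$ such that for $B\in\cC_\delta$ and $\|k\|\le\epsilon_0\delta$ the estimate
\begin{equation}\label{gap1}
B[n]+k_n-n\cdot y\ge\epsilon_0\delta|n|^2\quad\text{for all }n\notin\rho
\end{equation}
holds
\begin{enumerate}
\item[(a)] for every $y\in V(B,k)$ and some maximal cell $\rho$ depending on $y$,
\item[(b)] for every maximal cell $\rho$ and every $y$ with $|y-y_\rho(B)|\le\epsilon_0\delta$.
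\end{enumerate}
Moreover, $V(B,k)$ is the polytope cut out by the inequalities with $n\in\cN$.
\end{Lem}
\begin{proof}
Let $B'\in\cC$. If $\xi$ is a non-negative combination of elements of $\rho$, then $\xi\cdot y$ attains its maximum on $V(B')$ at $y_\rho(B')$. Hence $V(B')$ is compact and its support function is linear in $B'$. So $V(B'+B'')=V(B')+V(B'')$ on $\cC$.

Write $B=\delta B_0+B'$ and choose $0\le\beta\le C\|k\|$ with $|k_n|\le\beta B_0[n]$. A point $y\in V(B,k)$ lies in $V(B+\beta B_0)$, so $y=(\delta+\beta)y^0+y'$ with $y^0\in V(B_0)$ and $y'\in V(B')$. If $\rho$ satisfies (\ref{gap0}) for $y^0$, the left hand side of (\ref{gap1}) is at least $(c\delta-C\|k\|)|n|^2$. This gives (a). For (b) we apply (\ref{gap0}) at the vertex $y_\rho(B_0)$, where the cell must be $\rho$, and get the lower bound $(c\delta-\|k\|-|y-y_\rho(B)|)|n|^2$.

Finally, $V(B,k)$ contains $0$ if $\epsilon_0$ is small. By (a) it is open and closed in the polyhedron defined by the $n\in\cN$, so the two are equal.
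\end{proof}

Let $\sigma$ be a cell and $\eta$ a linear form on $\R\sigma$ with $k_n+\eta(n)\ge0$ for all $n\in\sigma$. We consider the slice
$$W_\sigma(B,k,\eta)=\{y\in V(B,k)\mid B[n]-n\cdot y=\eta(n)\text{ for all }n\in\sigma\}.$$
The face dual to $\sigma$ is $\sigma^*(B)=W_\sigma(B,0,0)$. We normalize volumes of slices by the lattice $\Z^r\cap\sigma^\perp$, and $d\eta$ by the dual lattice of $\Z^r\cap\R\sigma$. The product of these measures is $dy$.

\begin{Lem}\label{poly}
There is $\epsilon_1\in(0,\epsilon_0)$ such that the following holds in the range $B\in\cC_\delta$, $\|k\|+|\eta|\le\epsilon_1\delta$.
\begin{enumerate}
\item[(a)] For fixed $k$ and $\eta$, the integral of any polynomial over $W=W_\sigma(B,k,\eta)$ is a polynomial in $B$. The polynomial $\vol W$ has degree at most $r-\dim\sigma$, and its homogeneous part of this degree is $\vol\sigma^*(B)$.
\item[(b)] If all cells are simplices and $B$ is fixed, then $\vol V(B,k)$ is a polynomial of degree at most $r$ in $(k_n)_{n\in\cN}$.
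\end{enumerate}
\end{Lem}
\begin{proof}
For a maximal cell $\rho\supseteq\sigma$ let
$$U_\rho=\{x\in\R^r\mid n\cdot x\le k_n\text{ for }n\in\rho,\ n\cdot x=-\eta(n)\text{ for }n\in\sigma\}.$$
This polyhedron is independent of $B$. If $\sigma=\sigma(y^*)$, then $x^*=y^*-y_\rho(B_0)$ satisfies $n\cdot x^*=0$ on $\sigma$ and $n\cdot x^*<0$ on $\rho\setminus\sigma$. Adding a large multiple of $x^*$ to a solution of the equations shows $U_\rho\ne\emptyset$. As $\rho$ spans $\R^r$, it has vertices, and they have norm at most $C(\|k\|+|\eta|)$.

If $x$ is such a vertex and $\epsilon_1$ is small, then (\ref{gap1}) holds at $y=y_\rho(B)+x$ by Lemma \ref{gap}(b). So $W$ agrees with $y_\rho(B)+U_\rho$ near $y$. Conversely, let $y$ be a vertex of $W$ and choose $\rho$ by Lemma \ref{gap}(a). Then $\sigma\subseteq\rho$, because $k_n+\eta(n)<\epsilon_0\delta|n|^2$ for $0\ne n\in\sigma$. Again $W$ agrees with $y_\rho(B)+U_\rho$ near $y$.

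Thus the normal fan of $W$ is independent of $B$, and its vertices are the affine functions $y_\rho(B)+x$ of $B$. The barycentric subdivision cuts $W$ into non-degenerate simplices whose vertices are affine in $B$. Their orientations are constant on the convex set $\cC_\delta$. This gives the polynomiality and the degree bound. The top part follows from $s^{-1}W_\sigma(sB,k,\eta)\to\sigma^*(B)$ for $s\to\infty$.

For (b) take $\sigma=\{0\}$. Then $U_\rho$ is the translate of a fixed simplicial cone by a linear function of $(k_n)_{n\in\rho}$, and the same argument applies with $k$ as the parameter.
\end{proof}

Now let $S\in\cS$ and $k_n=K[n]$, so that $V(B,k)=V(Q)$. We write $W_\sigma(B,\eta)$ for the slices, which are indexed by
$$D_\sigma=\{\eta\in(\R\sigma)^*\mid K[n]+\eta(n)\ge0\text{ for all }n\in\sigma\}.$$
We take $\delta_0$ so large that $2\|k\|+8\le\epsilon_1\delta_0$ and $\frac12B\le Q\le2B$ on $\cC_{\delta_0}$. By Lemma \ref{poly} there is a unique polynomial $v_\sigma(\cdot,\eta)$ on the span of $\cC$ with
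\begin{equation}\label{vdef}
v_\sigma(B,\eta)=\vol W_\sigma(B,\eta)\quad\text{for }B\in\cC_{\delta_0(1+|\eta|)}.
\end{equation}

\begin{Lem}\label{size}
For $\delta\ge\delta_0$, $B\in\cC_\delta$ and all $\eta\in D_\sigma$ we have
$$\vol W_\sigma(B,\eta)\le C\delta^{-\dim\sigma}\det Q,\qquad|v_\sigma(B,\eta)|\le C(1+|\eta|)^r\delta^{-\dim\sigma}\det Q.$$
\end{Lem}
\begin{proof}
Since $Q\ge\frac\delta2B_0$, the polytope $V(Q)$ contains a ball $E\subseteq\R\sigma$ of radius $c\delta$. Hence it contains $\frac12(W_\sigma(B,\eta)+E)$, which gives the first bound.

The polynomial $s\mapsto v_\sigma(sB,\eta)$ has degree at most $r$. At the points $s=j(1+|\eta|)$ with $1\le j\le r+1$ it is the volume of a slice, so there it is at most $Cs^r\delta^{-\dim\sigma}\det Q$. Lagrange interpolation at these points, evaluated at $s=1$, gives the second bound. It also shows that $v_\sigma$ is measurable in $\eta$.
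\end{proof}

\section{The theta function near the boundary}\label{sec_theta}
In this section we express $I(\tau)$ by an integral over $V(Q)$ and we decompose the integrand. On the cube $\Omega=[0,1]^{g-r}\times[0,1]^{g-r}\times[0,1]^r$ with coordinates $(a,a',x)$ we put $z=a+S_1a'$ and, for $n\in\Z^r$,
$$f_n=\det(2Y_1)^{1/4}\,e^{-\pi Y_1[a']-2\pi a'\cdot Y_3n+\pi iS_2[n]+K[n]/2+2\pi in\cdot x}\,\theta(S_1,z+S_3n).$$
By the definition of $K$ we have $|f_n|^2=e^{u(z+S_3n)}$. Further, we set
$$\ell_n(y)=Q[n]-n\cdot y,\qquad F_y=\sum_{n\in\Z^r}e^{-\ell_n(y)/2}f_n,\qquad N(y)=\int_\Omega\log|F_y|^2.$$

\begin{Lem}\label{formula}
If $Q$ is positive definite, then
$$I(\tau)=I(\Sigma_Q)-\tfrac12\log\det(Q/\pi)-\frac1{\det2Q}\int_{V(Q)}N(y)\,dy.$$
\end{Lem}
\begin{proof}
Let $y=2Qb$ and $Z=(z,\,x+i\,\tp{Y_3}a'-\frac i{4\pi}y)\in\mathbb{C}^g$. Since $Q/2\pi$ is the Schur complement of $Y_1$ in $\im\tau$, we have
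$$\det(2\im\tau)=\det(2Y_1)\det(Q/\pi),\qquad2\pi(\im\tau)^{-1}[\im Z]=2\pi Y_1[a']+Q[b].$$
Summing the theta series over the first $g-r$ indices gives
$$2^{g/2}\|\theta\|^2(\tau,Z)=\det(Q/\pi)^{1/2}e^{-Q[b]}|F_y|^2.$$
In the real linear coordinates $(x,a,a',b)$ the standard basis of $\Z^g+\tau\Z^g$, suitably ordered, is block triangular with diagonal blocks $\pm\mathrm{Id}$. Hence $\Omega\times\Vor(Q)$ is a fundamental domain of volume $1$. We take logarithms and integrate over it.
\end{proof}

The $f_n$ are entire functions of $(a,a',x)$. Moreover, $\theta(S_1,z)$ and its first derivatives are $O(e^{C|z|^2})$ for $z\in\mathbb{C}^{g-r}$. So we can fix $\Lambda>0$ such that, on every compact subset of $\mathbb{C}^{2g-r}$, the functions $e^{-\Lambda|n|^2}f_n$ and their first derivatives in $S$ are $O(e^{-|n|^2})$, uniformly in $S\in\cS$. We call $F=\sum\alpha_nf_n$ \emph{admissible} if $S\in\cS$ and
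$$\alpha_0=1,\qquad|\alpha_n|\le1\ \text{ for }n\in\cN,\qquad|\alpha_n|\le e^{-\Lambda|n|^2}\ \text{ for }n\notin\cN.$$
For large $\delta_0$, Lemma \ref{gap}(a) shows that $F_y$ is admissible whenever $B\in\cC_{\delta_0}$ and $y\in V(Q)$. The next lemma is a standard application of Weierstrass preparation.

\begin{Lem}\label{holder}
There is $p\in(0,1)$ such that all admissible $F$ and $F'$, possibly formed with different $S$, satisfy
$$\int_\Omega|F|^{-p}\le C,\qquad\int_\Omega\big|\log|F|\big|\le C,\qquad\Big|\int_\Omega\log\Big|\frac{F'}F\Big|\Big|\le C\sup_\Omega|F-F'|^p.$$
\end{Lem}
\begin{proof}
By Montel's theorem the admissible functions have compact closure in the space of entire functions. Since $\int F\,dx=f_0$ and $\int_\Omega|f_0|^2=1$, we have $\sup_\Omega|F|\ge1$. So the closure does not contain $0$. By compactness it suffices to prove the first bound near a given point of $\Omega$, for all $F$ close to a given entire function $F^*\ne0$.

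Choose real affine coordinates $(w_1,w')$ centered at this point with $F^*(\cdot,0)\not\equiv0$, and a disc around $0\in\mathbb{C}$ on whose boundary $F^*(\cdot,0)$ has no zero. For $F$ close to $F^*$ and small $w'$, the function $|F(\cdot,w')|$ is uniformly bounded below on this boundary. By Rouch\'e's theorem it has a fixed number $e$ of zeros $\zeta_j$ in the disc. The minimum principle gives $|F(w_1,w')|\ge c\prod_j|w_1-\zeta_j|$ there. If $pe<1$, H\"older's inequality bounds the integral of $|F|^{-p}$ over real $w_1$ uniformly. This proves the first bound.

The second follows because $|F|\le C$ on $\Omega$. The third follows from
$$\log|F'/F|\le\log\big(1+|F'-F|/|F|\big)\le p^{-1}|F'-F|^p|F|^{-p}$$
and symmetry.
\end{proof}

For $\sigma\in\cD$ and $\eta\in D_\sigma$ we define $N_\sigma(\eta)$, and recursively $\kappa_\sigma(\eta)$, by
\begin{equation}\label{kappa}
N_\sigma(\eta)=\int_\Omega\log\Big|\sum_{n\in\sigma}e^{-(K[n]+\eta(n))/2}f_n\Big|^2=\sum_{\sigma'\in\cD,\ \sigma'\subseteq\sigma}\kappa_{\sigma'}(\eta|_{\R\sigma'}).
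\end{equation}
In particular $\kappa_{\{0\}}=\int_{A_0}u=-I(A_0)$.

\begin{Lem}\label{decay}
We have $|\kappa_\sigma(\eta)|\le Ce^{-c|\eta|}$ on $D_\sigma$.
\end{Lem}
\begin{proof}
By Lemma \ref{holder} the function $\kappa_\sigma$ is bounded, so we may assume that $|\eta|$ is large. We claim that there is a cell $\sigma_1\subsetneq\sigma$ with $K[n]+\eta(n)\ge c|\eta|$ for all $n\in\sigma\setminus\sigma_1$. Otherwise there are $S^{(j)}\in\cS$ and $\eta_j$ with $|\eta_j|\ge j$ for which this fails with $c=1/j$. A subsequence of $\eta_j/|\eta_j|$ converges to a non-zero form $n\mapsto n\cdot\xi$ which is non-negative on $\sigma$. If $\sigma=\sigma(y^*)$, then $\sigma_1=\sigma\cap\xi^\perp$ equals $\sigma(y^*-s\xi)$ for small $s>0$. This cell has the required property for large $j$ in the subsequence, a contradiction.

For every cell $\sigma'\subseteq\sigma$, Lemma \ref{holder} now gives $N_{\sigma'}-N_{\sigma'\cap\sigma_1}=O(e^{-c|\eta|})$ at $\eta$. The left hand side is the sum of the $\kappa_{\sigma''}$ with $\sigma''\subseteq\sigma'$ and $\sigma''\not\subseteq\sigma_1$. By induction on $\sigma'$ we get $\kappa_{\sigma'}=O(e^{-c|\eta|})$ whenever $\sigma'\not\subseteq\sigma_1$, and in particular for $\sigma'=\sigma$.
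\end{proof}

\section{Proof of Theorems \ref{main} and \ref{uniform}}\label{sec_proof}
We first prove the uniform statement and then specialize it to a family over the disc.

\begin{proof}[Proof of Theorem \ref{uniform}]
By Lemmas \ref{size} and \ref{decay} the integral $P_\sigma(B)$ converges absolutely on $\cC_\delta$ and is $O(\delta^{-\dim\sigma}\det Q)$. The coefficients of $v_\sigma(\cdot,\eta)$ are fixed linear combinations of finitely many of its values on $\cC_{\delta_0}$. Hence they can be integrated separately, and $P_\sigma$ is a polynomial of degree at most $r-\dim\sigma$.

For $y\in V(Q)$ let $\eta_\sigma(y)\in D_\sigma$ be the linear form with values $B[n]-n\cdot y$ on $\sigma$. It exists because $B\in\cC$. Choose $\rho$ for $y$ by Lemma \ref{gap}(a). The terms of $F_y$ with $n\notin\rho$ have sum $O(e^{-c\delta})$ on $\Omega$. So Lemma \ref{holder} gives $N(y)=N_\rho(\eta_\rho(y))+O(e^{-c\delta})$. If $\sigma\not\subseteq\rho$, then (\ref{gap1}) implies $|\eta_\sigma(y)|\ge c\delta$. By (\ref{kappa}) and Lemma \ref{decay} we obtain
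$$N(y)=\sum_{\sigma\in\cD}\kappa_\sigma(\eta_\sigma(y))+O(e^{-c\delta})$$
uniformly on $V(Q)$. The cell $\{0\}$ contributes $-I(A_0)$. For the other cells Fubini's theorem gives
$$\int_{V(Q)}\kappa_\sigma(\eta_\sigma(y))\,dy=\int_{D_\sigma}\kappa_\sigma(\eta)\vol W_\sigma(B,\eta)\,d\eta.$$
By (\ref{vdef}) the integrand agrees with that of $P_\sigma(B)$ for $1+|\eta|\le\delta/\delta_0$. By Lemmas \ref{size} and \ref{decay} the remaining $\eta$ contribute $O(e^{-c\delta}\det Q)$ to both integrals. Now the theorem follows from Lemma \ref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $B_0=B_f$, $B=LB_f$, $\delta=L$ and $\vartheta=\arg t\in[0,2\pi)$. The period matrix of $\mathscr{A}_t$ has the form (\ref{tau}) for the triple
$$\big(S_1(t^{1/m}),\ S_2(t^{1/m})+\tfrac\vartheta{2\pi}B_f,\ S_3(t^{1/m})\big).$$
Let $\tau'$ be obtained by replacing each $S_j(t^{1/m})$ by $S_j(0)$. For small $t$ both triples lie in a fixed compact convex set $\cS$, and they differ by $O(|t|^{1/m})$.

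We compare the two matrices by Lemma \ref{formula}. We have $(1+\beta)^{-1}Q\le Q_t\le(1+\beta)Q$ with $\beta=O(|t|^{1/m}/L)$. So the tropical moments and the logarithms of the determinants differ by $O(|t|^{1/m})$. Also, the symmetric difference of $V(Q)$ and $V(Q_t)$ has relative volume $O(\beta)$, and each function $N$ is bounded on its polytope. For $y\in V(Q)\cap V(Q_t)$ both functions $F_y$ are admissible and their exponents $\ell_n(y)$ differ by $O(|t|^{1/m}|n|^2)$. By the choice of $\Lambda$ the two functions differ by $O(|t|^{1/m})$ on $\Omega$. Hence Lemma \ref{holder} gives $I(\mathscr{A}_t)=I(\tau')+O(|t|^{p/m})$.

Next we apply Theorem \ref{uniform} to $\tau'$. The summand $\frac\vartheta{2\pi}B_f$ multiplies $f_n$ by $e^{i\vartheta B_f[n]/2}$. On a cell $B_f[n]$ is linear in $n$, so in (\ref{kappa}) this factor is absorbed by a translation of $x$. Thus $P(L)=\sum_{\sigma\ne\{0\}}P_\sigma(LB_f)$ is independent of $\vartheta$, and the first formula follows.

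By Lemma \ref{poly}(a) for $\sigma=\{0\}$, the moment
$$I(\Sigma_Q)=\frac1{4\det2Q}\int_{V(Q)}Q^{-1}[y]\,dy$$
is rational in $L$ for large $L$. Further, we have
$$I(\Sigma_Q)-I(\Sigma_f)L=\int_{\Vor(B_f)}\big(\min_nQ[b-n]-LB_f[b]\big)\,db.$$
The integrand is bounded because $\pm K\le CB_f$. At each interior point it equals $K[b]$ for large $L$. So the integral tends to $\int_{\Vor(B_f)}K[b]\,db$. Expanding the rational functions and $\log\det(B_f+K/L)$ in $1/L$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{first}]
By Lemma \ref{poly}(a) the coefficient of $L^{r-\dim\sigma}$ in $P_\sigma(LB_f)$ is $\vol\sigma^*\int\kappa_\sigma\,d\eta$. The translates of $\sigma$ in $\cD$ are the cells $\sigma-v$ with $v\in\sigma$, and their dual faces have equal volume.

(a) Let $\sigma=\{0,n\}$. The vector $n$ is primitive, so $d\eta=d\ell$ for $\ell=K[n]+\eta(n)\ge0$. Jensen's formula in $x$ gives
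$$\kappa_\sigma(\eta)=\int_{A_0}\max\big(0,u(z+S_3n)-u(z)-\ell\big)\,dz.$$
We integrate over $\ell$ and add the contribution of $\{0,-n\}$. The result is $\frac12\int(u(z+S_3n)-u(z))^2dz$. The last assertion holds because these $n$ generate $\Z^r$ and no non-zero translation preserves a principal theta divisor.

(b) Now $u=0$, so $\kappa_\sigma=0$ for $\dim\sigma\le1$. A two-dimensional Delaunay polygon contains no lattice points other than its vertices. So it is a unimodular triangle or parallelogram. After rescaling variables, the sum in (\ref{kappa}) is $G=1+X+Y+qXY$, with $q=0$ for a triangle. Put $s=\log|X|^2$ and $s'=\log|Y|^2$. The sets $D_{\sigma-v}$ are the regions of the $(s,s')$-plane where the monomial $v$ of $G$ is largest. There $\kappa_{\sigma-v}$ is the mean of $\log|G|^2$ over the arguments of $X$ and $Y$, minus the logarithm of the squared modulus of this monomial. So $\mathcal{L}(\sigma)$ is the integral of this difference over the plane. Let
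$$\lambda(X)=\log|1+X|^2-\log^+|X|^2=2\sum_{j\ge1}\frac{(-1)^{j-1}}je^{-j|s|/2}\cos(j\arg X),$$
with $\lambda(0)=0$. By Jensen's formula in $Y$, and after a shift of $s'$, the difference is the mean over $\arg X$ of $\max(\lambda(X),\lambda(qX)+s')-\max(0,s')$. As $\lambda$ has mean zero, its integral over $s'$ is the mean of $\frac12(\lambda(X)-\lambda(qX))^2$. By Parseval's identity, for $0<|q|\le1$ the mean of $\lambda(X)\lambda(qX)$ has integral
$$\sum_{j\ge1}\frac{2\cos(j\arg q)}{j^2}\int_\R e^{-j(|s|+|s+2\log|q||)/2}ds=4\re\big(\Li_3(q)-\log|q|\Li_2(q)\big).$$
For $q=1$ this is $4\zeta(3)$. Both values of $\mathcal{L}(\sigma)$ follow.
\end{proof}

\section{Generic degenerations and zeta values}\label{sec_gamma}
We prove Theorem \ref{gamma} in this section, so all cells are assumed to be simplices. Let $\omega_n$, $n\in\Z^r$, be independent random variables, uniformly distributed on the unit circle. For a sequence $x=(x_n)$ in $[-\infty,\infty)$ with $x_0\in\R$ and $\sum e^{x_n/2}<\infty$ we define
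$$R(x)=\E\log\Big|\sum_n\omega_ne^{x_n/2}\Big|^2=x_0+2\,\E\log^+\Big|\sum_{n\ne0}\omega_ne^{(x_n-x_0)/2}\Big|,$$
where the equality is Jensen's formula in $\omega_0$. The same formula for the other indices, and concavity, give $\max x\le R(x)\le\log\sum e^{x_n}$. For $0<p\le1$ we have $|\log^+\alpha-\log^+\alpha'|\le|\alpha-\alpha'|^p/p$. Hence both $\Phi=R$ and $\Phi=\max$ satisfy
\begin{equation}\label{lip}
|\Phi(x)-\Phi(x')|\le|x_0-x_0'|+\frac2p\sum_{n\ne0}\big|e^{(x_n-x_0)/2}-e^{(x_n'-x_0')/2}\big|^p.
\end{equation}

By a \emph{field} we mean a random real sequence $h=(h_n)_{n\in\Z^r}$ whose law is invariant under translations of the index and which satisfies $\E e^{c|h_0|}\le C$. The estimates below depend on the field only through these two constants. We put
$$\langle\Phi\rangle_h=\frac1{\det2Q}\int_{V(Q)}\E\,\Phi\big((h_n-\ell_n(y))_n\big)\,dy.$$

\begin{Lem}\label{field}
For $\delta\ge\delta_0$ and $B\in\cC_\delta$ there is a polynomial $\widetilde M$ of degree at most $r+1$ in the variables $(h_n)_{n\in\cN}$ such that all fields $h$ satisfy
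$$\langle\max\rangle_h=\E M(h)+O(e^{-c\delta}),\qquad\langle R\rangle_h=\E\widetilde M(h)+O(e^{-c\delta}).$$
\end{Lem}
\begin{proof}
Let $T=\epsilon_1\delta/8\ge1$. For a sequence with $\sup|h_n|\le2T$ let $V_h=V(B,k)$, where $k_n=K[n]+h_0-h_n$. This is the set of $y$ for which $h_n-\ell_n(y)$ is maximal at $n=0$. By Lemmas \ref{gap} and \ref{poly}(b), $w$ is a polynomial of degree at most $r$ and $\vol V_h=w(h)\det2Q$. Since $V_h\subseteq CV(Q)$, the coefficients of $w$, and hence of $M$, are $O(1)$.

We first treat fields with $|h_n|\le T$. The identity $\ell_{n+m}(y)=\ell_m(y)+\ell_n(y-2Qm)$ shows that $h-\ell(y)$ and $h_{\bullet+m}-\ell(y-2Qm)$ agree up to a shift of the index and an additive constant. For almost every $y$ the maximum of $h-\ell(y)$ is attained at a single index $m=m(h,y)$, which is characterized by $y-2Qm\in V_{h_{\bullet+m}}$. The translates $V(Q)-2Qm$ tile $\R^r$. Summing over the possible values of $m$ and using the invariance of the law of $h$, we get
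\begin{equation}\label{transport}
\E\int_{V(Q)}\psi\big(h_{\bullet+m(h,y)},\,y-2Qm(h,y)\big)\,dy=\E\int_{V_h}\psi(h,y)\,dy
\end{equation}
for every measurable $\psi$ which is bounded or non-negative.

For $y\in V(Q)$ the function $s\mapsto\max(sh-\ell(y))$ vanishes at $0$. Its derivative is $h_{m(sh,y)}$ for almost all $(s,y)$. So (\ref{transport}) for the fields $sh$ gives
$$\langle\max\rangle_h=\int_0^1\E[h_0w(sh)]\,ds=\E M(h).$$

Next we apply (\ref{transport}) to $\psi=(R-\max)(h-\ell(y))$. With $s_n=\ell_n(y)+h_0-h_n$, which is non-negative on $V_h$, this gives
$$\langle R\rangle_h-\langle\max\rangle_h=\E\,\frac1{\det2Q}\int_{V_h}R\big((-s_n)_n\big)\,dy.$$
We replace $s_n$ by $\infty$ for $n\notin\cN$ and by $\min(s_n,T)$ for $n\in\cN$. By Lemma \ref{gap}(a) and (\ref{lip}) this changes the integrand by $O(e^{-c\delta})$. The new integrand is a continuous function on $[0,T]^{\cN\setminus\{0\}}$ with values in $[0,\log\#\cN]$. It is therefore a uniform limit of linear combinations of indicator functions of sets $\{s_n\ge t_n\text{ for all }n\}$ with $t_n\in[0,T]$. The normalized integral of such an indicator function is $w(h+t)$, where $t_0=0$. Hence the normalized integral of the new integrand is a uniform limit of polynomials of degree at most $r$ on the box $|h_n|\le T$. So it is itself such a polynomial $M_1(h)$. It is $O(1)$ on the box, and thus its coefficients are $O(1)$. We put $\widetilde M=M+M_1$.

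Finally, let $h$ be any field and let $h'_n=\max(-T,\min(h_n,T))$. As the coefficients of $M$ and $\widetilde M$ are bounded, passing from $h$ to $h'$ changes their expectations by $O(e^{-cT})$. In (\ref{lip}) for $h-\ell(y)$ and $h'-\ell(y)$, the $n$-th summand vanishes unless $|h_0|+|h_n|>T$. So it is at most
$$e^{-p\ell_n(y)/2}\,e^{-pT/2}\,e^{p(|h_0|+|h_n|)}.$$
For small $p$ the last factor has bounded expectation, and $\sum_ne^{-p\ell_n(y)/2}=O(1)$ on $V(Q)$ by Lemma \ref{gap}(a). Also $\E|h_0-h_0'|=O(e^{-cT})$. Hence $\langle\Phi\rangle_h=\langle\Phi\rangle_{h'}+O(e^{-cT})$, and the lemma follows.
\end{proof}

To identify $\widetilde M$ we use the classical stability properties of the Gaussian and the Gumbel distribution. Let $E_n$ be independent exponential variables of mean $1$, and let $\xi_n=\log E_n+\gamma$. Then $\xi$ is a field with $\E\xi_n=0$ and $\E e^{s\xi_n}=e^{\gamma s}\Gamma(1+s)$.

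\begin{Lem}\label{gumbel}
For every fixed $x$ as above we have $\E R(x+\xi)=\E\max(x-\xi)$.
\end{Lem}
\begin{proof}
Let $\lambda=\sum e^{x_n}$. The $\omega_nE_n^{1/2}$ are independent standard complex Gaussians, so $|\sum\omega_nE_n^{1/2}e^{x_n/2}|^2$ has the law of $\lambda E_0$. The variable $\min_nE_ne^{-x_n}$ has the law of $E_0/\lambda$. As $\E\log E_0=-\gamma$, both sides equal $\log\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}]
Let $z$ be uniformly distributed on $A_0$ and put $h_n=u(z+S_3n)$. This is a field by Lemma \ref{holder} for $F=f_0$. For $y\in V(Q)$ we have
$$\E R(h-\ell(y))=\E\int_\Omega\log\Big|\sum_n\frac{\omega_n}{\omega_0}e^{-\ell_n(y)/2}f_n\Big|^2.$$
By Lemmas \ref{gap}(a) and \ref{holder} we may restrict this sum, and the sum defining $N(y)$, to one cell $\rho$ at the cost of $O(e^{-c\delta})$. As $\rho\setminus\{0\}$ is linearly independent, the factors $\omega_n/\omega_0$ are then absorbed by a translation of the coordinate $x$ on $\Omega$. Therefore
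\begin{equation}\label{NR}
\frac1{\det2Q}\int_{V(Q)}N(y)\,dy=\langle R\rangle_h+O(e^{-c\delta})=\E\widetilde M(h)+O(e^{-c\delta}).
\end{equation}

On polynomials in $(h_n)_{n\in\cN}$ consider the operators
$$(\mathsf{A}_\pm H)(h)=\E_\xi H(h\pm\xi),\qquad\text{so that}\quad\mathsf{A}_\pm=\prod_{n\in\cN}e^{\pm\gamma\partial_n}\Gamma(1\pm\partial_n).$$
They satisfy $\mathsf{A}_-=\mathsf{A}_+\widehat\Gamma$. Let $\xi^{(1)},\xi^{(2)},\dots$ be copies of $\xi$, independent of each other and of $h$, and let $h^{(j)}=h+\xi^{(1)}+\dots+\xi^{(j)}$. For $1\le j\le r+2$, Lemma \ref{gumbel} gives $\langle R\rangle_{h^{(j)}}=\langle\max\rangle_{h^{(j-1)}-\xi^{(j)}}$. By Lemma \ref{field} this means
$$\E\big[\mathsf{A}_+^j(\widetilde M-\widehat\Gamma M)\big](h)=O(e^{-c\delta}).$$
The operator $1-\mathsf{A}_+$ lowers degrees, so $(1-\mathsf{A}_+)^{r+2}$ vanishes on polynomials of degree at most $r+1$. On them the identity is thus a fixed linear combination of $\mathsf{A}_+,\dots,\mathsf{A}_+^{r+2}$. Hence the last estimate also holds for $j=0$. Together with (\ref{NR}) and Lemma \ref{formula} this proves the theorem.
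\end{proof}

\begin{Exam}\upshape
If $r=1$, then $w=1+(2h_0-h_1-h_{-1})/(2Q)$, and for every $g$ we get
$$I(\tau)=\frac Q{12}-\frac12\log\frac Q\pi+I(A_0)-\frac1{4Q}\int_{A_0}\big(u(z+S_3)-u(z)\big)^2dz+O(e^{-\epsilon Q}).$$
If $r=g\le4$, then $M$ has degree at most $5$ and is divisible by $h_0$, so that
$$(\widehat\Gamma M)(0)=\tfrac23\zeta(3)\,\partial_0^2w(0)+\tfrac25\zeta(5)\,\partial_0^4w(0).$$
On Voronoi's principal cone $\cN$ consists of the vectors $\pm n$ with $n\in\{0,1\}^r$. The polytope $\{y\mid n\cdot y\le1\text{ for }n\in\cN\}$ has volume $\binom{2r}r/r!$, and the normal fan of $V(Q)$ refines its normal fan. Hence $\partial_0^rw=\binom{2r}r/\det2Q$. For $g=2$ we obtain $(\widehat\Gamma M)(0)=\zeta(3)/(4\pi^2\det\im\tau)$, in agreement with \cite{Pio16}. For $g=4$ the second summand is $7\zeta(5)/(4\det Q)$.
\end{Exam}

\section{Proof of Theorem \ref{exact}}\label{sec_exact}
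In this last section we use a theorem of Cluckers and Miller. A function is called \emph{constructible} if it is a finite sum of finite products of globally subanalytic functions and logarithms of positive globally subanalytic functions. By \cite[Theorem 1.3]{CM11}, if $H(s,v)$ is constructible and integrable in $v$ for every $s$, then $\int H(s,v)\,dv$ is constructible.

\begin{proof}[Proof of Theorem \ref{exact}]
We fix $\arg t=\vartheta$ and form $K$, $f_n$, $\ell_n$, $F_y$ and $N$ from the period matrix at $t$, with $B=LB_f$. By Lemma \ref{formula} we have to expand $J=\int_{V(Q_t)}N(y)\,dy$.

The function $\chi(n)=\max_{y\in V(B_f)}n\cdot y$ satisfies $0<\chi(n)\le B_f[n]$ for $0\ne n\in\Z^r$. On the cone generated by a maximal cell it is a rational linear form. By Gordan's lemma there are finitely many non-zero $n_j\in\Z^r$ such that every $n\in\Z^r$ satisfies
$$n=\sum_j\nu_j(n)n_j,\qquad\chi(n)=\sum_j\nu_j(n)\chi(n_j)$$
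for some integers $\nu_j(n)\ge0$. The second equation forces $\nu_j(n)=O(|n|)$. Choose a multiple $d$ of $m$ such that all $e_n=d(B_f[n]-\chi(n))/2$ are integers. They are non-negative and at least $c|n|^2-C$. With
$$s=|t|^{1/d},\qquad v_i=e^{y_i/2},\qquad\mu_j=|t|^{\chi(n_j)/2}v^{n_j}$$
we have
$$F_y=\sum_ns^{e_n}\prod_j\mu_j^{\nu_j(n)}\cdot e^{-K[n]/2}f_n.$$
The functions $e^{-K[n]/2}f_n$ of $(s,a,a',x)$ extend holomorphically to a fixed complex neighborhood of $\{0\}\times\Omega$, where they are $O(e^{C|n|^2})$. Hence the series is holomorphic in $(s,\mu,a,a',x)$ for small $s$, arbitrary $\mu$ and $(a,a',x)$ near $\Omega$.

On $V(Q_t)\subseteq(L+C)V(B_f)$ the $\mu_j$ are bounded. By Lemma \ref{gap} the condition $y\in V(Q_t)$ is given by the finitely many inequalities $e^{-\ell_n(y)/2}\le1$ with $n\in\cN$. These are globally subanalytic in $(s,v)$ for small $s>0$. So $|F_y|^2$ is a globally subanalytic function of $(s,v,a,a',x)$ on the domain of integration, and its zero set has measure zero for each $s$. Since $dy=2^r\prod_idv_i/v_i$, the integral $J$ is a constructible function of $s$.

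Near $0^+$ a globally subanalytic function of one variable is a convergent Puiseux series. If it is positive, its logarithm is such a series plus a multiple of $L$. After enlarging $d$ we therefore have $J=\sum_j\phi_j(|t|^{1/d})L^j$ with finitely many $\phi_j$ meromorphic at $0$. By Lemma \ref{holder} we have $J=O(L^r)$, so no $\phi_j$ has a pole.
\end{proof}

\end{document}
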